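\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Propagation and trapping of collective modes in stacks of non-overlapping dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how collective excitations travel along a stack of non-overlapping dipolar condensates. From the quasi-2D Gross-Pitaevskii equation, to first order in the dipolar coupling, we derive the equation that replaces the coupled-pendulum model for any in-plane mode and any number of layers. Its coefficients are obtained explicitly for all the modes of the Thomas-Fermi regime. The pendulum model is recovered for the center-of-mass mode. For every other mode we prove that a state is bound to the end of a long stack, below the propagation band, whatever the distance between the layers. This holds in the Thomas-Fermi and ideal-gas regimes and, for the monopolar mode, at any contact repulsion.
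\end{abstract}

\section{Introduction}

Dipolar Bose-Einstein condensates (dBECs) \cite{Lahaye} can exchange energy without exchanging particles. Coupled oscillations of separated layers have now been observed in a thermal gas of dysprosium, where the coupling was collisional \cite{Du}. In condensed layers one expects a coherent transfer driven by the mean dipolar field.

The theory of this transfer has concentrated on the center-of-mass (dipolar) mode, which was treated variationally in bilayers \cite{Matveeva,Huang} and in periodic stacks \cite{Huang}. Gallem\'{\i} {\it et al} \cite{Gallemi} solved the 3D Gross-Pitaevskii equation (GPE) numerically for two and three layers. They found that monopolar and quadrupolar excitations are transferred across a bilayer as well, and they described their results qualitatively with coupled pendulums. Junginger {\it et al} \cite{Junginger} followed the exchange of breathing energy with a Gaussian ansatz, and noticed that the outer condensates are wider than the inner ones. The bands of homogeneous layers are known \cite{Klawunn,Wang}, and localization by random populations has recently been predicted in arrays of tubes \cite{Polvara}. To our knowledge, however, the couplings of a general mode of trapped layers have not been calculated, and it has not been established for which modes the pendulum picture is right.

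The purpose of this work is to answer both questions at leading order in the dipolar coupling. Our main result is that, in a stack with no disorder at all, {\it each mode other than the dipolar one has a state bound to the end of the stack, for any layer spacing}. Part of an excitation created in the first layer therefore stays there. Coupled pendulums have no such level below their band. Surface states caused by a different on-site energy at a boundary go back to Tamm \cite{Tamm}, and they usually require a threshold to be exceeded. Here we show that the binding condition is always met.

We begin by deriving the equation for the mode amplitudes. Next we compute its coefficients and apply them to two and three layers. Finally we turn to long stacks and prove the existence of the end states.

\section{The system: dipolar interaction in a multi-well configuration}

We consider $M$ pancake-shaped condensates centered at $x=L,2L,\dots,ML$. Each contains $N$ atoms of mass $m$, polarized along $x$, and there is no tunneling. The axial motion is frozen, with a normalized density profile $\chi(x)$. We only assume that $\chi$ is even, does not increase with $|x|$, and vanishes for $|x|>\sigma/2$, with $\sigma<L$. Layers with $\sigma\to0$ will be called thin. With $\vec\rho=(y,z)$, the GPE of layer $i$ reads
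\begin{equation}
{\rm i}\hbar\,\partial_t\psi_i=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac12m\omega_\perp^2\rho^2+g|\psi_i|^2+\sum_{i'}U_{|i-i'|}*|\psi_{i'}|^2\Big]\psi_i\,,
\label{gpe}
\end{equation}
where $*$ denotes convolution in the plane. The constant $g\geq0$ collects the $s$-wave interaction and the local part of the dipolar one, and $U_0$ is the non-local remainder inside a layer.

Away from the origin, the dipolar potential is $d^2(1-3\cos^2\theta)/r^3=-d^2\partial_x^2(1/r)$. The in-plane Fourier transform of $1/r$ is $2\pi e^{-k|x|}/k$. Averaging over the two profiles gives, for $j\geq1$,
\begin{equation}
\widetilde U_j(k)=-2\pi d^2\,k\,b(k)\,e^{-jkL}\,,\qquad b(k)=\Big[\int\chi(x)\cosh kx\,dx\Big]^2 .
\label{kernel}
\end{equation}
For thin layers $b=1$.

Throughout the paper we work to first order in $d^2$ at fixed $g$. To this order $U_0$ shifts the frequency of a mode by the same amount in all the layers. This common shift has no effect on propagation, and we omit it.

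\section{The coupled-pendulum model and its extension}

Let $n_i$ be the stationary densities. Linearizing the continuity and phase equations that follow from (\ref{gpe}), we obtain for oscillations of frequency $\omega$
\begin{equation}
\omega^2\delta n_i=A_i\Big(B_i\,\delta n_i+\sum_{i'\neq i}U_{|i-i'|}*\delta n_{i'}\Big)\,,\qquad A_i=-\frac1m\nabla\cdot n_i\nabla\,.
\label{lin}
\end{equation}
Here $B_i$ is the second derivative of the energy of an isolated layer with respect to its density. It is positive on fluctuations that conserve $N$.

For $d=0$ all layers have the same density $n$ and the same modes, $ABf=\omega_0^2f$. The angular momentum $\ell$ is conserved, and we consider a frequency $\omega_0$ that is non-degenerate at fixed $\ell$. This is the case for all modes in the Thomas-Fermi and ideal-gas regimes. We set $\delta n_i=c_if+O(d^2)$ and project (\ref{lin}) on $Bf$, which is the left eigenvector of $AB$. Two kinds of terms appear.

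The first is static. Layer $i$ sits in the potential $\sum_{i'\neq i}U_{|i-i'|}*n$, which modifies $A_iB_i$. We call $s_j$ the first-order change of $\omega_0^2$ for a single layer placed in the fixed potential $U_j*n$.

The second is dynamical. Since $\langle Bf,A\,(U_j*f)\rangle=\omega_0^2\langle f,U_j*f\rangle$, it is governed by
\begin{equation}
\alpha_j=-\omega_0^2\,\frac{\langle f,U_j*f\rangle}{\langle f,Bf\rangle}\,,
\label{alpha}
\end{equation}
which is positive because $\widetilde U_j<0$. Collecting both terms,
\begin{equation}
(\omega^2-\omega_0^2)\,c_i=(Kc)_i\equiv\sum_{i'\neq i}\Big[\alpha_{|i-i'|}(c_i-c_{i'})+\Delta_{|i-i'|}\,c_i\Big]\,,\qquad \Delta_j=s_j-\alpha_j\,.
\label{K}
\end{equation}
The slowly varying amplitudes obey $2{\rm i}\omega_0\dot c=Kc$, and $|c_i|^2$ is the fraction of the excitation in layer $i$. A constant potential contributes to neither coefficient, and $|U_j(\rho)-U_j(0)|\leq{\rm const}\times\rho^2/j^5$. Hence $s_j$ and $\alpha_j$ are $O(j^{-5})$.

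The first term of (\ref{K}) describes pendulums joined by springs $\alpha_j$. The second term is absent from the pendulum model. For a bilayer,
\begin{equation}
\omega_{in}^2=\omega_0^2+\Delta_1\,,\qquad \omega_{out}^2=\omega_{in}^2+2\alpha_1\,,
\label{bilayer}
\end{equation}
so $\Delta_1$ can be hidden in the natural frequency of the pendulums. With more layers this is no longer possible, because different layers have different neighbors.

In the {\it in-phase mode} of two layers a distance $jL$ apart, $\psi_1=\psi_2$ obeys the GPE of one layer with an added pair potential $U_j$. Therefore
\begin{equation}
\Delta_j=\Delta[U_j]\,,
\label{functional}
\end{equation}
where the linear functional $\Delta[U]$ is the first-order shift of $\omega_0^2$ caused by a pair potential $U$ acting within a single layer.

\section{Analytical results}

\subsection{Dipolar drag effect}

By Kohn's theorem \cite{Kohn} no pair potential shifts the dipolar mode, so $\Delta_j=0$ for all $j$. For this mode $f=\partial_yn$, and differentiating the stationary equation gives $Bf=-m\omega_\perp^2y$. Then (\ref{alpha}) becomes
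\begin{equation}
\alpha_j=-\frac{1}{mN}\langle\partial_yn,U_j*\partial_yn\rangle\,.
\label{drag}
\end{equation}
We recover the pendulum model with the springs of Refs.~\cite{Matveeva,Huang}.

\subsection{Other excitations}

In the Thomas-Fermi regime both coefficients can be computed for every mode. We measure lengths in units of the radius $R=(4Ng/\pi m\omega_\perp^2)^{1/4}$ and introduce $\epsilon=d^2/(gR)$. Then $B=g$ and $gn=\mu(1-\rho^2)$, with $\mu=m\omega_\perp^2R^2/2$. The modes are \cite{Ho}
\begin{equation}
f=Z(\rho)\,e^{{\rm i}\ell\varphi}\,,\qquad \omega_0^2=\frac{\nu^2-\ell^2-1}{2}\,\omega_\perp^2\,,\qquad \nu=2n_r+|\ell|+1\,,
\end{equation}
where $Z$ is the radial Zernike polynomial of order $|\ell|$ and degree $\nu-1$. The dipolar mode has $\nu=2$. The monopolar and quadrupolar modes have $\nu=3$, and all the others have $\nu\geq4$.

The Zernike polynomials satisfy \cite{Born}
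\begin{equation}
\int_0^1Z^2\rho\,d\rho=\frac1{2\nu}\,,\qquad \int_0^1Z(\rho)J_{|\ell|}(k\rho)\,\rho\,d\rho=(-1)^{n_r}\frac{J_\nu(k)}{k}\,.
\end{equation}
Inserting these relations and (\ref{kernel}) in (\ref{alpha}), we find
\begin{equation}
\alpha_j=4\pi\epsilon\,\nu\,\omega_0^2\int_0^\infty J_\nu^2(k)\,b(k)\,e^{-jkL}dk\,.
\label{alphaTF}
\end{equation}
For thin layers the integral equals $Q_{\nu-1/2}(1+j^2L^2/2)/\pi$, where $Q$ is the Legendre function of the second kind \cite{Watson}. Restoring $R$, the splitting of an arbitrary mode of the bilayer is
\begin{equation}
\frac{\omega_{out}^2-\omega_{in}^2}{\omega_0^2}=8\epsilon\,\nu\,Q_{\nu-1/2}\Big(1+\frac{L^2}{2R^2}\Big)\,.
\label{split}
\end{equation}
The relative splitting depends on the mode only through $\nu$.

For the static shift we need $w_j=U_j*n/\mu$. The Fourier transform of $1-\rho^2$ on the unit disk is $4\pi J_2(k)/k^2$. Thus $w_j=-4\pi\epsilon\int_0^\infty J_0(k\rho)J_2(k)\,b\,e^{-jkL}dk$, and
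\begin{equation}
u_j(\rho)\equiv\frac{w_j'(\rho)}{2\rho}=\frac{2\pi\epsilon}{\rho}\int_0^\infty k\,J_1(k\rho)J_2(k)\,b(k)\,e^{-jkL}dk\,.
\label{u}
\end{equation}
In this potential the density becomes $(\mu/g)[R'^2-\rho^2+w_j(R')-w_j(\rho)]$, with a new radius $R'=1+O(\epsilon)$. Rescaling $\rho$ by $R'$ brings the problem back to the unit disk, where to first order
\begin{equation}
\omega^2f=-\frac{\omega_\perp^2}{2}\,\nabla\cdot\Big\{\big[1-\rho^2+w_j(1)-w_j(\rho)\big]\nabla f\Big\}\,.
\end{equation}
The perturbation vanishes at the edge, so it produces no boundary term. Using $w_j(1)-w_j(\rho)=\int_\rho^12\rho'u_j\,d\rho'$, we obtain
\begin{equation}
\frac{s_j}{\omega_0^2}=\frac{\int[w_j(1)-w_j]\,|\nabla f|^2d^2\rho}{\int(1-\rho^2)|\nabla f|^2d^2\rho}=\int_0^1P(\rho)\,u_j(\rho)\,d\rho\,,\qquad
P\propto\rho\int_0^\rho|\nabla f|^2\rho'd\rho'\,.
\label{sTF}
\end{equation}
The weight $P$ is a non-negative polynomial, and setting $u_j=1$ shows that $\int_0^1P\,d\rho=1$.

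Table~\ref{tab} lists the simplest cases. As a check, for the dipolar mode $P=4\rho^3$ and $\int_0^1\rho^2J_1(k\rho)\,d\rho=J_2(k)/k$. Equations (\ref{alphaTF}) and (\ref{sTF}) then give $s_j=\alpha_j$, as they must.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
Mode & $Z$ & $\nu$ & $\omega_0^2/\omega_\perp^2$ & $P$ & $\alpha_j/\omega_0^2$\\ \hline
Dipolar & $\rho$ & 2 & 1 & $4\rho^3$ & $8\epsilon\,Q_{3/2}$\\
Monopolar & $2\rho^2-1$ & 3 & 4 & $6\rho^5$ & $12\epsilon\,Q_{5/2}$\\
Quadrupolar & $\rho^2$ & 3 & 2 & $6\rho^5$ & $12\epsilon\,Q_{5/2}$\\
Surface, $\ell\geq1$ & $\rho^\ell$ & $\ell+1$ & $\ell$ & $2(\ell+1)\rho^{2\ell+1}$ & $4(\ell+1)\epsilon\,Q_{\ell+1/2}$\\ \hline
\end{tabular}
\caption{\label{tab}Thomas-Fermi coefficients. The last column refers to thin layers, and the argument of $Q$ is $1+j^2L^2/2R^2$.}
\end{center}
\end{table}

For thin and distant layers, the small-$k$ expansion of (\ref{alphaTF}) and (\ref{u}) gives
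\begin{equation}
s_j\simeq3\pi\epsilon\,\omega_0^2\Big(\frac{R}{jL}\Big)^5,\qquad
\frac{\alpha_j}{s_j}\simeq\frac{4\,\Gamma(\nu+\frac12)}{3\sqrt\pi\,\Gamma(\nu)}\Big(\frac{R}{jL}\Big)^{2\nu-4}.
\label{far}
\end{equation}
For $\nu\geq3$, the term missing from the pendulum model is then the dominant one.

\subsubsection{Monopolar excitations.}

For this mode $\Delta[U]$ can be found at any $g\geq0$. The unperturbed oscillation is a pure dilation with $\omega_0=2\omega_\perp$ \cite{Rosch}. Let ${\cal I}=\int\rho^2n\,d^2\rho$, and let $C(\vec\rho\,)=\int n(\vec\rho\,')\,n(\vec\rho\,'+\vec\rho\,)\,d^2\rho'$. The virial identity for one layer with pair potential $U$ and conserved energy $E$ is
\begin{equation}
\ddot{\cal I}+4\omega_\perp^2{\cal I}=\frac{4E}{m}-\frac1m\int C\,(2U+\rho U')\,d^2\rho\,.
\end{equation}
To first order in $U$, the oscillating part of the last term can be evaluated on the unperturbed mode. A dilation by $1+\delta$ changes ${\cal I}$ by $2\delta\,{\cal I}$, and the integral by $\delta\int C\rho\,(2U+\rho U')'d^2\rho$. Since $\rho\,(2U+\rho U')'=(\rho^3U')'/\rho$, an integration by parts yields
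\begin{equation}
\Delta[U]=-\frac{\pi}{m{\cal I}}\int_0^\infty C'(\rho)\,\rho^3\,U'(\rho)\,d\rho\,.
\label{mono}
\end{equation}

\subsubsection{Quadrupolar excitations.}

In the Thomas-Fermi regime the quadrupolar and monopolar modes share the same $\nu$ and the same $P$. Their coefficients therefore differ only through the factor $\omega_0^2$. For any $M$ and $L$, the quadrupolar matrix $K$ is one half of the monopolar one.

The parameters of Ref.~\cite{Gallemi} correspond to $L/R\approx0.4$ and $\epsilon\approx0.015$. Equation (\ref{split}) then gives about $0.13$ for the dipolar mode and $0.11$ for the other two, whereas the frequencies reported there correspond to $0.30$, $0.25$ (monopolar) and $0.19$ (quadrupolar). Our values are smaller by a factor of about two, even for the dipolar mode, where they follow from the known expression (\ref{drag}). We have not computed the higher-order and three-dimensional corrections that a quantitative comparison with that simulation would need.

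\section{Triple-well configuration}

For $M=3$ the antisymmetric vector $(1,0,-1)$ has the eigenvalue $s_1+s_2+\alpha_2$. In the symmetric basis $(1,0,1)/\sqrt2$, $(0,1,0)$,
\begin{equation}
K=\begin{pmatrix}s_1+s_2-\alpha_2&-\sqrt2\,\alpha_1\\-\sqrt2\,\alpha_1&2s_1\end{pmatrix},
\end{equation}
and the two eigenvalues are separated by $D=[(s_1-s_2+\alpha_2)^2+8\alpha_1^2]^{1/2}$. If the left condensate is excited, the fraction found in the central one is
\begin{equation}
|c_2(t)|^2=\frac{4\alpha_1^2}{D^2}\sin^2\frac{Dt}{4\omega_0}\,.
\label{center}
\end{equation}

For the dipolar mode the three eigenvalues are $0$, $\alpha_1+2\alpha_2$ and $3\alpha_1$. The symmetric trilayer shift is thus $3/2$ times the bilayer shift, even when the outer layers interact. The departure of the value $1.6$ of Ref.~\cite{Gallemi} from $3/2$ cannot be a first-order effect of that interaction. The maximum of (\ref{center}) is $4/9$ at any distance.

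The other modes behave differently. For monopolar and quadrupolar excitations of thin layers with $L\gg R$, Eq.~(\ref{far}) gives $s_2\simeq s_1/32$ and $\alpha_1/s_1\simeq(5/4)(R/L)^2$. The maximum of (\ref{center}) is then only $(80/31)^2(R/L)^4$. The two outer layers remain in resonance with each other, and they exchange the excitation while the central one stays almost at rest.

\section{Trapping at the end of a long stack}

\subsection{Condition for an end state}

In an infinite stack, the waves $c_i=e^{{\rm i}qi}$ form the band
\begin{equation}
\lambda(q)=2\sum_{j\geq1}(s_j-\alpha_j\cos jq)\,,
\end{equation}
whose bottom is $\lambda(0)=2\sum_j\Delta_j$. Consider now a semi-infinite stack, $i=1,2,\dots$ Its matrix $K$ is the Toeplitz matrix of $\lambda(q)$ plus the diagonal term $-\sum_{j\geq i}s_j$, which tends to zero at large $i$. The essential spectrum is therefore the same band, and any spectrum below $\lambda(0)$ consists of normalizable states. From (\ref{K}),
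\begin{equation}
c^\dagger[K-\lambda(0)]\,c=\sum_{i<i'}\alpha_{i'-i}\,|c_i-c_{i'}|^2-\sum_{j\geq1}\Delta_j\sum_{i\leq j}|c_i|^2\,.
\label{form}
\end{equation}

For the dipolar mode only the first sum is present. It is non-negative, and it can only increase if $c$ is extended by zero to the infinite stack. Hence no level lies outside the band.

For the other modes we use the standard weak-binding argument in one dimension \cite{Simon}, with $c_i=e^{-\kappa(i-1)}$. The first sum in (\ref{form}) is at most $\kappa^2\sum_jj^2\alpha_j/(1-e^{-2\kappa})$, which vanishes as $\kappa\to0$. The second sum tends to
\begin{equation}
\Lambda=\sum_{j\geq1}j\,\Delta_j=\Delta[W]\,,\qquad W=\sum_{j\geq1}j\,U_j\,,
\label{Lambda}
\end{equation}
where we have used (\ref{functional}). Thus {\it an end state exists whenever $\Lambda>0$}.

Each $U_j$ is attractive at short range and repulsive at long range, and the $\Delta_j$ need not all have the same sign. The weighted sum $W$, however, has a much simpler structure.

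\subsection{The summed interaction}

From (\ref{kernel}) and $\sum_jje^{-jkL}=1/[4\sinh^2(kL/2)]$,
\begin{equation}
\widetilde W(k)=-2\pi d^2\,\frac{h(k)}{k}\,,\qquad h(k)=\frac{k^2\,b(k)}{4\sinh^2(kL/2)}\,.
\end{equation}
The function $h$ is finite at $k=0$, and it decays exponentially because $\sigma<L$.

A function of $k^2$ is called completely monotone if it is non-negative and its derivatives with respect to $k^2$ alternate in sign. This property is preserved by products, positive averages and pointwise limits. By Bernstein's theorem, such a function is a positive superposition of Gaussians $e^{-\tau k^2}$ \cite{Feller}.

Since $\chi$ is even and non-increasing, it is a positive average of normalized boxes of half-width $\eta<L/2$. Then $\sqrt h$ is the same average of
\begin{equation}
\frac{\sinh k\eta}{2\eta\sinh(kL/2)}=\frac1L\prod_{p=1}^\infty\left[\frac{4\eta^2}{L^2}+\frac{1-4\eta^2/L^2}{1+k^2L^2/(4\pi^2p^2)}\right],
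\end{equation}
where we have used Euler's product for $\sinh$. Such products are familiar from the theory of Brownian hitting times \cite{Biane}. Each factor is completely monotone in $k^2$, and so is $1/k$. It follows that $h'\leq0$ and that, with a positive measure $d\gamma$ on $\tau>0$,
\begin{equation}
\frac{h(k)}{k}=\int e^{-\tau k^2}d\gamma(\tau)\,,\qquad W(\rho)=-\frac{d^2}{2}\int e^{-\rho^2/4\tau}\,\frac{d\gamma(\tau)}{\tau}\,.
\label{gauss}
\end{equation}
For every spacing and every admissible profile, $W$ is a superposition of attractive Gaussians. We now deduce that $\Lambda>0$.

\subsection{Sign of $\Lambda$}

\subsubsection{Monopolar and quadrupolar excitations.}

For $g\geq0$ the ground-state density decreases with $\rho$, by symmetric rearrangement. Its autocorrelation $C$ is then non-increasing, and it is not constant. By (\ref{gauss}), $W'>0$ for $\rho>0$. Equation (\ref{mono}) gives $\Lambda>0$ for the monopolar mode at any $g$, the Thomas-Fermi limit included. In that limit the quadrupolar $\Lambda$ is one half of the monopolar one, so it is also positive.

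\subsubsection{Higher Thomas-Fermi excitations.}

It remains to treat $\nu\geq4$. According to (\ref{u}) and (\ref{sTF}), $\sum_jjs_j/\omega_0^2$ is the average, with weight $P$, of
\begin{equation}
\bar u(\rho)=\sum_jj\,u_j(\rho)=\frac{2\pi\epsilon}{\rho}\int_0^\infty J_1(k\rho)J_2(k)\,\frac{h(k)}{k}\,dk\,.
\end{equation}
We differentiate using $\partial_\rho[J_1(k\rho)/\rho]=-kJ_2(k\rho)/\rho$, insert (\ref{gauss}), and apply Weber's second exponential integral \cite{Watson}:
\begin{equation}
\bar u'(\rho)=-\frac{\pi\epsilon}{\rho}\int e^{-(1+\rho^2)/4\tau}\,I_2\Big(\frac{\rho}{2\tau}\Big)\frac{d\gamma(\tau)}{\tau}<0\,.
\end{equation}
Whatever the mode, the average is therefore at least $\bar u(1)$. Let $X_\nu=\int_0^\infty J_\nu^2\,h\,dk/k^2>0$. With $J_1=J_2'+2J_2/k$ and an integration by parts,
\begin{equation}
\sum_jjs_j\geq\omega_0^2\,\bar u(1)=2\pi\epsilon\,\omega_0^2\int_0^\infty J_2^2\Big(\frac{5h}{2k^2}-\frac{h'}{2k}\Big)dk\geq5\pi\epsilon\,\omega_0^2X_2\,.
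\label{lower}
\end{equation}

On the other hand, (\ref{alphaTF}) gives $\sum_jj\alpha_j=4\pi\epsilon\,\nu\,\omega_0^2X_\nu$. The Bessel recurrences imply
\begin{equation}
\frac{d}{dk}\,\frac{J_\nu^2+J_{\nu+1}^2}{k}=\frac{(2\nu-1)J_\nu^2-(2\nu+3)J_{\nu+1}^2}{k^2}\,.
\end{equation}
We multiply by $h$ and integrate by parts. Since $h'\leq0$, we get $(2\nu-1)X_\nu\geq(2\nu+3)X_{\nu+1}$. Thus $(4\nu^2-1)X_\nu$ does not increase with $\nu$, and $X_\nu\leq15X_2/(4\nu^2-1)$. Together with (\ref{lower}), this gives
\begin{equation}
\frac{\sum_jj\alpha_j}{\sum_jjs_j}\leq\frac{12\nu}{4\nu^2-1}\leq\frac{16}{21}\qquad(\nu\geq4)\,.
\end{equation}
Hence $\Lambda>0$ for every Thomas-Fermi mode except the dipolar one.

\subsubsection{Ideal-gas excitations.}

For $g=0$, a mode promotes an atom from the oscillator ground state $|0\rangle$ to a state $|e\rangle$ with $p=2n_r+|\ell|$ quanta. The first-order Bogoliubov shift is the sum of the direct and exchange energies minus the shift of the chemical potential:
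\begin{equation}
\Delta[U]=\frac{2\omega_0N}{\hbar}\Big(\langle\Phi|U|\Phi\rangle-\langle00|U|00\rangle\Big)\,,\qquad |\Phi\rangle=\frac{|e0\rangle+|0e\rangle}{\sqrt2}\,.
\label{ideal}
\end{equation}
We expand $\Phi$ in center-of-mass and relative oscillator states. The total energy and angular momentum are fixed, so each center-of-mass state is paired with a single relative state $|n',\ell'\rangle$. Therefore $\langle\Phi|U|\Phi\rangle$ is a weighted average of the diagonal elements of $U$ in the relative states.

The relative ground state contributes the element $\langle00|U|00\rangle$. Its weight is $2^{1-p}$, because each one-atom creation operator is the sum or difference of a center-of-mass and a relative one, divided by $\sqrt2$. For $p\geq2$, excited relative states are thus present.

Let $\xi=m\omega_\perp\rho^2/2\hbar$ and $\beta>0$. The standard integral of a squared Laguerre polynomial gives
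\begin{equation}
\langle n',\ell'|e^{-\beta\xi}|n',\ell'\rangle=\frac{1}{(1+\beta)^{2n'+|\ell'|+1}}\sum_{r=0}^{n'}\binom{n'}{r}\binom{n'+|\ell'|}{r}\beta^{2r}\,.
\end{equation}
By Vandermonde's identity, the product of binomial coefficients is at most $\binom{2n'+|\ell'|}{2r}$. For an excited state the sum is then strictly smaller than $(1+\beta)^{2n'+|\ell'|}$, and the matrix element is smaller than its ground-state value $1/(1+\beta)$. Every attractive Gaussian therefore makes (\ref{ideal}) positive, and (\ref{gauss}) gives $\Lambda>0$ for all $p\geq2$.

\subsection{Consequences for the propagation}

In all these cases the lowest eigenvalue $\lambda_e$ of $K$ lies below the band. The off-diagonal elements of $K$ are strictly negative. By the Perron-Frobenius argument, $\lambda_e$ is simple and its normalized eigenvector has $v_i>0$ in every layer.

Suppose that only the first condensate is excited. The time average of $c_1(t)\,e^{{\rm i}\lambda_et/2\omega_0}$ is $v_1^2$, and the Cauchy-Schwarz inequality gives
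\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T|c_1(t)|^2\,dt\geq v_1^4>0\,.
\end{equation}
Within the amplitude equation, a finite fraction of the excitation stays at the end of the stack.

For thin Thomas-Fermi layers with $L\gg R$ the trapping is almost complete. Indeed, $K_{ii}-K_{11}\geq s_1$ for $i\geq2$, while the off-diagonal part of $K$ has norm at most $2\sum_j\alpha_j$. By (\ref{far}) and perturbation theory, $1-v_1^2=O\big((R/L)^{4\nu-8}\big)$.

Finally, in a finite but sufficiently long stack, a truncated copy of $v$ can be placed at each end. The min-max principle then gives at least two levels below $\lambda(0)$.

\section{Summary and conclusions}

We have derived the first-order equation that governs the transfer of any in-plane collective mode between non-overlapping dBECs. It contains springs $\alpha_j$ and static shifts $s_j$, which we have obtained for all Thomas-Fermi modes. The coupled-pendulum model requires the two to be equal, and Kohn's theorem enforces this for the dipolar mode.

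For all other modes, in both the Thomas-Fermi and the ideal-gas regimes, we have shown that $\sum_jj(s_j-\alpha_j)>0$ at every spacing. For the monopolar mode this holds at any contact repulsion. The pendulum model then fails, and a state is bound to the end of a long stack. Three well-separated layers already display the effect, since the excitation bypasses the central condensate.

These results assume equal populations, a frozen axial profile and weak dipolar coupling. We have not determined the sign of $\Lambda$ for non-monopolar modes at intermediate $g$, nor what happens to the end states at strong dipolar coupling.

\end{document}
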